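\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\SetKwComment{Comment}{$\triangleright$\ }{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\tO}{\widetilde{\cO}}
\newcommand{\APG}{\ensuremath{{\rm APG}}}
\newcommand{\BiMix}{\ensuremath{{\rm BiMix}}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\prox}{prox}

\title{A Two-Point Mixing Proof of Near-Optimal Complexity for Composite Convex Simple Bilevel Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof that composite convex simple bilevel optimization (SBO) can be solved to accuracy \((\epsilon,\epsilon)\) with \(\tO(\epsilon^{-1/2})\) function, gradient, and proximal evaluations. Jiang, Shi, Song, and Wang obtained this result by root finding on a value function, which they evaluate with a Lagrangian dual oracle. We reach the same guarantee with a simpler algorithm. It applies FISTA to the lower-level objective plus \(2^{-k}\) times the upper-level objective, bisects on the integer \(k\), and returns a convex combination of two consecutive outputs. Apart from the standard FISTA estimate, the proof uses only convexity and the nonnegativity of the lower-level gap. It needs fewer assumptions, and it reduces the complexity from \(\cO(\epsilon^{-1/2}\log^3(1/\epsilon))\) to \(\cO(\epsilon^{-1/2}\log\log(1/\epsilon))\).
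\end{abstract}

\section{Introduction}
\label{sec:introduction}

In simple bilevel optimization (SBO), a second objective is used to choose among the minimizers of a first one. A typical example is the selection of a regular solution to an underdetermined least-squares problem. The set of minimizers is not known in advance, so methods that project onto the feasible set do not apply.

We study the problem
\begin{equation}
\label{p:primal}\tag{SBO}
\min_{\bm x\in\R^n} f(\bm x)\qquad{\rm s.t.}\quad \bm x\in\argmin_{\bm z\in\R^n} g(\bm z),
\end{equation}
with composite objectives \(f=f_1+f_2\) and \(g=g_1+g_2\). Here \(f_1,g_1:\R^n\to\R\) are convex, with \(L_{f_1}\)- and \(L_{g_1}\)-Lipschitz gradients, and we enlarge \(L_{g_1}\) if necessary so that \(L_{g_1}\ge1\). The terms \(f_2,g_2:\R^n\to\R\cup\{+\infty\}\) are proper, lower semicontinuous, and convex. Write \(g^*\) for the minimum of \(g\) and \(p^*\) for the optimal value of~\eqref{p:primal}. A point \(\widehat{\bm x}\in{\rm dom}(g_2)\) is an \emph{\((\epsilon,\epsilon)\)-solution} if
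\[
f(\widehat{\bm x})-p^*\le\epsilon
\qquad\text{and}\qquad
g(\widehat{\bm x})-g^*\le\epsilon.
\]

The main result of Jiang, Shi, Song, and Wang~\cite[Theorems~3.2 and~4.1]{jssw} is that, when \({\rm dom}(g_2)\) is compact, such a point can be computed with \(\tO(\epsilon^{-1/2})\) evaluations of the component functions, the two gradients, and the proximal mappings of \(g_2+\theta f_2\). They prove it for two algorithms, BiVFA and SNtVFA, which search for the least \(c\) at which \(\min\{g(\bm x)\mid f(\bm x)\le c\}\) equals \(g^*\). Each trial value of \(c\) is handled by a strongly convex perturbation, an inner search for a Lagrange multiplier, and a conversion of KKT residuals into value estimates. A separate initialization finds a Slater point and a bound on the multipliers.

Our proof uses none of these steps. Suppose that \(\bm x\) minimizes \(g+\theta f\) up to an error \(\delta\), where \(\theta>0\). Comparing \(\bm x\) with a solution of~\eqref{p:primal} gives
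\begin{equation}
\label{eq:idea}
\theta\bigl(f(\bm x)-p^*\bigr)\le\delta-\bigl(g(\bm x)-g^*\bigr).
\end{equation}
If one discards the lower-level gap on the right, the upper-level error is bounded by \(\delta/\theta\). For \(\theta\) of order \(\epsilon\), this forces \(\delta\) to be of order \(\epsilon^2\) and leads to a cost of order \(\epsilon^{-1}\). If instead the lower-level gap is \emph{at least} \(\delta\), then~\eqref{eq:idea} gives \(f(\bm x)\le p^*\), however small \(\theta\) is. We therefore aim for a lower-level gap slightly above the solver error, and take both to be of order \(\epsilon\). No computed point need meet this target, but the points for two consecutive weights \(2^{-k}\) and \(2^{-k-1}\) lie on opposite sides of it, and we show that a convex combination of them is a solution.

The result is Theorem~\ref{thm:main}. It covers every instance treated in~\cite{jssw}, uses only operations allowed there, and has a smaller complexity bound. What we reprove is thus the guarantee of the two theorems in~\cite{jssw}, by means of a different algorithm. We make no claim about the iterates of BiVFA or SNtVFA.

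\subsection{Related Work}

The weighted objective \(g+\theta f\) underlies the regularization methods for SBO, such as~\cite{solodov}. Accelerated versions with a fixed or a scheduled weight are analyzed in~\cite{samadi,chen,merchav}. Without an error bound on \(g\), these analyses trade the accuracy at one level against the accuracy at the other, and they do not give the rate \(\epsilon^{-1/2}\) at both. A recent proximal Newton method based on the same objective converges superlinearly under local regularity conditions~\cite{bai}. Our subproblems are the usual ones from this literature. The difference lies in how the weight is selected and the output is formed.

The near-optimal methods closest to~\cite{jssw} also search over the upper-level value. Wang, Shi, and Jiang~\cite{wang} assume access to the proximal mapping of \(g_2\) restricted to a sublevel set of \(f\). Zhang, Chen, Xu, and Zhang~\cite{zhang} obtain the accelerated rate for smooth objectives through a minimax subproblem, whose steps project onto the intersection of the domain with a hyperplane. They also prove a lower bound of order \(\epsilon^{-1/2}\) for zero-respecting methods. The outer arguments in both papers are short, but neither of these oracles is available in the model considered here. As in all three papers, we replace the unknown \(g^*\) by the value at an approximate lower-level minimizer.

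The ingredients of our argument come from other areas. Choosing a regularization weight so that the residual matches a given error level is Morozov's discrepancy principle~\cite{morozov}. The sign argument in~\eqref{eq:idea} is familiar in that setting, and a version of the principle on a geometric grid is studied in~\cite{ahm}. Bisecting on a multiplier and mixing the two bracketing solutions is a standard device in Lagrangian relaxation, used for instance by Jain and Vazirani~\cite{jv}. Halffmann et al.~\cite{hrtw} search a geometric grid of weights in bicriteria minimization, using binary search when the weighted problems are solved exactly. Carmon and Hinder~\cite{ch} obtain a doubly logarithmic overhead in step-size tuning by bisecting on a logarithmic scale until the endpoints differ by a factor of two. Our contribution is the observation that these devices together give the near-optimal rate for composite SBO from inexact solves alone. To our knowledge, this has not been noted before.

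\paragraph{Organization.}
Section~\ref{sec:preliminaries} fixes the assumption and the operation model and recalls the FISTA guarantee. Section~\ref{sec:bisection} contains the algorithm, the main theorem, and its proof. Section~\ref{sec:conclusion} concludes. The standard proof of the FISTA guarantee is reproduced in the appendix.

\paragraph{Notation.}
The norm is Euclidean, and \(\prox_h(\bm y)\) is the minimizer of \(h+\frac12\|\cdot-\bm y\|^2\). We set \(X:={\rm dom}(g_2)\) and \(L:=L_{g_1}+L_{f_1}\ge1\), and we denote the two gaps by
\[
F(\bm x):=f(\bm x)-p^*,\qquad G(\bm x):=g(\bm x)-g^*.
\]
Both are convex. We always have \(G\ge0\), whereas \(F\) may be negative.

\section{Preliminaries and the APG Guarantee}
\label{sec:preliminaries}

This section describes the setting and the one subroutine that the algorithm calls.

\subsection{Standing Assumption and Operation Model}

\begin{assumption}
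\label{ass:basic}
The set \(X\) is compact and contained in \({\rm dom}(f_2)\), and \(f_2\) is Lipschitz continuous on \(X\).
\end{assumption}

Assumption~2.1 of~\cite{jssw} asks in addition that \(g_2\) be continuous on \(X\) and that \(p^*>f^*:=\min_X f\). We need neither condition.

By compactness and lower semicontinuity, Problem~\eqref{p:primal} has a solution \(\bm x^*\in X\), and \(F(\bm x^*)=G(\bm x^*)=0\). Since \(\nabla f_1\) is bounded on the compact convex set \(X\), the function \(f\) is Lipschitz continuous there. As in~\cite{jssw}, we are given a Lipschitz constant \(B_f\) of \(f\) on \(X\), a bound \(D_g\) on the diameter of \(X\), and a point \(\bm x_{\rm init}\in X\). The constant \(B_f\) enters only through
\begin{equation}
\label{eq:range}
-F(\bm x)=f(\bm x^*)-f(\bm x)\le B_fD_g\qquad\forall\,\bm x\in X.
\end{equation}

\begin{definition}[Basic operation]
\label{def:operation}
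Each evaluation of one of \(f_1\), \(f_2\), \(g_1\), \(g_2\), \(\nabla f_1\), \(\nabla g_1\), and \(\prox_{\tau(g_2+\theta f_2)}\), with \(\tau>0\) and \(\theta\ge0\), counts as one \emph{basic operation}. For \(\theta=0\), we read \(g_2+\theta f_2\) as \(g_2\).
\end{definition}

All of these are basic operations in the sense of~\cite[Definition~2.1]{jssw}. That definition allows one more proximal mapping, which we do not use.

\subsection{APG Guarantee for Weighted Objectives}

Let \(\APG(\theta,\delta)\) denote FISTA with backtracking~\cite{nesterov,bt}, started at \(\bm x_{\rm init}\) and applied with target accuracy \(\delta\) to the sum of the smooth part \(g_1+\theta f_1\) and the nonsmooth part \(g_2+\theta f_2\). The following is the standard estimate~\cite[Theorem~4.4]{bt}. Appendix~\ref{app:apg} gives the iteration, its stopping rule, and the proof.

\begin{lemma}[APG guarantee]
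\label{lem:apg}
Suppose that Assumption~\ref{ass:basic} holds, \(0\le\theta\le1\), and \(0<\delta\le1\). Then \(\APG(\theta,\delta)\) returns a point \(\bm x\in X\) with
\[
g(\bm x)+\theta f(\bm x)\le\min_X\,(g+\theta f)+\delta
\]
after \(\cO\bigl((1+D_g)\sqrt{L/\delta}\bigr)\) basic operations. The implied constant is absolute, and \(L\) need not be known.
\end{lemma}

The minimum is at most \(g(\bm x^*)+\theta f(\bm x^*)=g^*+\theta p^*\). Hence the output satisfies
\begin{equation}
\label{eq:key}
G(\bm x)+\theta F(\bm x)\le\delta,
\end{equation}
and this is the only property of it that we use.

\section{Weight-Bisection Algorithm for SBO}
\label{sec:bisection}

This section presents \BiMix{}, which finds two APG outputs whose lower-level values bracket a target \(\gamma\) and then mixes them.

\subsection{Mixing Rule and Bisection Algorithm}

The next lemma shows that the two weights need only agree to within a factor of two.

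\begin{lemma}[Mixing guarantee]
\label{lem:mix}
Let \(\theta,\delta>0\) and \(\gamma\ge g^*+2\delta\). Suppose that \(\bm u,\bm v\in X\) satisfy
\[
G(\bm u)+\theta F(\bm u)\le\delta,\qquad
G(\bm v)+\tfrac{\theta}{2}F(\bm v)\le\delta,\qquad
g(\bm v)\le\gamma<g(\bm u).
\]
Let \(t\in[0,1)\) solve \(t\,g(\bm u)+(1-t)g(\bm v)=\gamma\). Then \(\widehat{\bm x}:=t\bm u+(1-t)\bm v\in X\) satisfies
\[
g(\widehat{\bm x})\le\gamma\qquad\text{and}\qquad f(\widehat{\bm x})\le p^*.
\]
\end{lemma}

\begin{proof}
Convexity of \(g\) gives \(g(\widehat{\bm x})\le\gamma\). Doubling the inequality for \(\bm v\) and using \(G(\bm v)\ge0\) gives \(G(\bm v)+\theta F(\bm v)\le2\delta\). Thus \(\theta F\le2\delta-G\) holds at both \(\bm u\) and \(\bm v\). By convexity of \(F\) and the choice of \(t\),
\[
\theta F(\widehat{\bm x})
\le2\delta-\bigl(t\,G(\bm u)+(1-t)G(\bm v)\bigr)
=2\delta-(\gamma-g^*)\le0.\qedhere
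\]
\end{proof}

Algorithm~\ref{alg:bimix} finds such a pair among the points \(\bm x_k=\APG(2^{-k},\delta)\), \(0\le k\le K\), and computes only those that it inspects. Its loop maintains
\begin{equation}
\label{eq:invariant}
a<b,\qquad g(\bm x_b)\le\gamma<g(\bm x_a).
\end{equation}
The values \(g(\bm x_k)\) need not be monotone in \(k\).

\begin{algorithm}[ht]
\caption{Weight bisection with two-point mixing: \(\widehat{\bm x}=\BiMix(\epsilon,D_g,B_f,\bm x_{\rm init})\)}
\label{alg:bimix}
\DontPrintSemicolon
\KwIn{\(0<\epsilon\le1\), and \(D_g\), \(B_f\), \(\bm x_{\rm init}\) as in Section~\ref{sec:preliminaries}.}
\KwOut{An \((\epsilon,\epsilon)\)-solution \(\widehat{\bm x}\).}
Set \(\delta\gets\epsilon/3\), and let \(K\) be the least positive integer with \(2^{-K}B_fD_g\le\delta\).\;
Compute \(\bm x_g\gets\APG(0,\delta)\) and set \(\gamma\gets g(\bm x_g)+2\delta\).\Comment*[r]{lower-level target}
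Compute \(\bm x_0\gets\APG(1,\delta)\) and \(\bm x_K\gets\APG(2^{-K},\delta)\), and set \((a,b)\gets(0,K)\).\;
\lIf{\(g(\bm x_0)\le\gamma\)}{\Return \(\widehat{\bm x}=\bm x_0\).\label{line:early}}
\While{\(b-a>1\)}{
Set \(k\gets\lfloor(a+b)/2\rfloor\) and compute \(\bm x_k\gets\APG(2^{-k},\delta)\).\;
\leIf{\(g(\bm x_k)>\gamma\)}{\(a\gets k\)}{\(b\gets k\).}
}
\Return \(\widehat{\bm x}=t\bm x_a+(1-t)\bm x_b\), where \(t=\bigl(\gamma-g(\bm x_b)\bigr)/\bigl(g(\bm x_a)-g(\bm x_b)\bigr)\).\;
\end{algorithm}

We can now state the main result, which is proved in Subsection~\ref{subsec:analysis}.

\begin{theorem}[\BiMix{} guarantee]
\label{thm:main}
Suppose that Assumption~\ref{ass:basic} holds and \(0<\epsilon\le1\). Then \BiMix{} returns an \((\epsilon,\epsilon)\)-solution of Problem~\eqref{p:primal} after at most \(3+\lceil\log_2K\rceil\) APG calls. Its total number of basic operations is
\begin{equation}
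\label{eq:bound}
T_{\rm BiMix}=\cO\!\left((1+D_g)\sqrt{\frac{L_{g_1}+L_{f_1}}{\epsilon}}\;
\log\log\Bigl(16+\frac{B_fD_g}{\epsilon}\Bigr)\right),
\end{equation}
where the implied constant is absolute.
\end{theorem}

For comparison, Theorems~3.2 and~4.1 of~\cite{jssw} also concern \(\epsilon\le1\) and give the bounds
\begin{equation}
\label{eq:old}
T_{\rm pre}+\cO\!\left(D_g\sqrt{\frac{L_{g_1}}{\epsilon}}
+\sqrt{\frac{C\,(L_{g_1}+L_{f_1}\Omega_gQ_{\rm init})}{\epsilon}}\Bigl(1+\log\frac1\epsilon\Bigr)^3\right).
\end{equation}
Here \(C=1+D_g+D_g^2\) for BiVFA, and \(C\) is \(D_g^2+2\) times larger for SNtVFA. The term \(T_{\rm pre}\) is an initialization cost, \(\Omega_g=1+\sup_XG\ge1\), and \(Q_{\rm init}\ge\max\{1,8/(p^*-f^*)\}\). The \(\cO\) in~\eqref{eq:old} treats the problem data, including \(B_fD_g\), as fixed inside the logarithms. Since \((1+D_g)^2\le2C\) and \(\Omega_gQ_{\rm init}\ge1\), the bound~\eqref{eq:bound} implies both versions of~\eqref{eq:old}. It also has no initialization term, and it does not deteriorate as \(p^*-f^*\) tends to zero.

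\subsection{Bisection Analysis}
\label{subsec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.}
By~\eqref{eq:key} with \(\theta=0\), we have \(0\le G(\bm x_g)\le\delta\). Hence
\begin{equation}
\label{eq:gamma}
g^*+2\delta\le\gamma\le g^*+\epsilon.
\end{equation}
If the algorithm returns at Line~\ref{line:early}, then \(G(\bm x_0)\le\epsilon\) by~\eqref{eq:gamma}, and \(F(\bm x_0)\le\delta-G(\bm x_0)\le\epsilon\) by~\eqref{eq:key} with \(\theta=1\).

Otherwise \(g(\bm x_0)>\gamma\). At the other endpoint, \eqref{eq:key}, \eqref{eq:range}, and the choice of \(K\) give
\[
G(\bm x_K)\le\delta+2^{-K}B_fD_g\le2\delta,
\]
so \(g(\bm x_K)\le\gamma\) by~\eqref{eq:gamma}. Thus~\eqref{eq:invariant} holds initially. Each pass through the loop preserves it, and the loop ends with \(b=a+1\). By~\eqref{eq:key}, \eqref{eq:invariant}, and~\eqref{eq:gamma}, Lemma~\ref{lem:mix} applies with \((\bm u,\bm v,\theta)=(\bm x_a,\bm x_b,2^{-a})\). It yields \(f(\widehat{\bm x})\le p^*\) and \(g(\widehat{\bm x})\le\gamma\le g^*+\epsilon\).

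\emph{Operation complexity.}
Each pass replaces \(b-a\) by at most \(\lceil(b-a)/2\rceil\), so there are at most \(\lceil\log_2K\rceil\) passes, where \(K\le1+\log_2(1+3B_fD_g/\epsilon)\). Each pass makes one APG call, and three calls precede the loop. Every call has weight in \([0,1]\) and accuracy \(\epsilon/3\), and is followed by at most one evaluation of \(g\). Multiplying the number of calls by the cost in Lemma~\ref{lem:apg} gives~\eqref{eq:bound}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For fixed problem data, an \((\epsilon,\epsilon)\)-solution of a composite convex SBO problem can be obtained from \(\cO(\log\log(1/\epsilon))\) runs of FISTA at accuracy \(\epsilon/3\) and one convex combination. The proof keeps the lower-level gap above the solver error, so that a small weight does not amplify that error at the upper level. The resulting dependence on \(\epsilon\) exceeds the lower bound of~\cite{zhang} by a doubly logarithmic factor. We do not know whether this factor can be removed.

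\appendix

\section{Proof of the APG Guarantee}
\label{app:apg}

The argument below is the usual analysis of FISTA~\cite{bt}. It is included to make the stopping rule and the cost of backtracking explicit.

\begin{proof}[Proof of Lemma~\ref{lem:apg}]
Let \(\varphi_1=g_1+\theta f_1\), \(\varphi_2=g_2+\theta f_2\), and \(\varphi=\varphi_1+\varphi_2\). Then \(\nabla\varphi_1\) is \(L\)-Lipschitz, \({\rm dom}(\varphi_2)=X\), and \(\varphi\) has a minimizer \(\bar{\bm x}\in X\).

\emph{Iteration.}
Start from \(\bm u_0=\bm z_0=\bm x_{\rm init}\) and \(L_{-1}=1\). For \(j\ge0\), put \(t_j=2/(j+2)\) and
\begin{gather*}
\bm y_j=(1-t_j)\bm u_j+t_j\bm z_j,\qquad
\bm u_{j+1}=\prox_{\varphi_2/L_j}\bigl(\bm y_j-\nabla\varphi_1(\bm y_j)/L_j\bigr),\\
\bm z_{j+1}=\bm u_j+(\bm u_{j+1}-\bm u_j)/t_j.
\end{gather*}
Thus \(\bm u_{j+1}\in X\) minimizes the model
\[
m_j(\bm w):=\varphi_1(\bm y_j)+\langle\nabla\varphi_1(\bm y_j),\bm w-\bm y_j\rangle+\tfrac{L_j}{2}\|\bm w-\bm y_j\|^2+\varphi_2(\bm w).
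\]
The number \(L_j\) is the first of \(L_{j-1},2L_{j-1},4L_{j-1},\ldots\) for which \(\varphi(\bm u_{j+1})\le m_j(\bm u_{j+1})\). The method returns \(\bm u_{j+1}\) as soon as \(L_jt_j^2D_g^2\le2\delta\).

\emph{Accuracy.}
The acceptance test, the \(L_j\)-strong convexity of \(m_j\), and the convexity of \(\varphi_1\) give, for every \(\bm w\in X\),
\[
\varphi(\bm u_{j+1})\le m_j(\bm w)-\tfrac{L_j}{2}\|\bm w-\bm u_{j+1}\|^2
\le\varphi(\bm w)+\tfrac{L_j}{2}\bigl(\|\bm w-\bm y_j\|^2-\|\bm w-\bm u_{j+1}\|^2\bigr).
\]
Take \(\bm w=(1-t_j)\bm u_j+t_j\bar{\bm x}\), for which \(\bm w-\bm y_j=t_j(\bar{\bm x}-\bm z_j)\) and \(\bm w-\bm u_{j+1}=t_j(\bar{\bm x}-\bm z_{j+1})\). With \(e_j:=\varphi(\bm u_j)-\varphi(\bar{\bm x})\ge0\), convexity of \(\varphi\) yields
\[
E_j:=\frac{2e_{j+1}}{L_jt_j^2}+\|\bar{\bm x}-\bm z_{j+1}\|^2
\le\frac{2(1-t_j)e_j}{L_jt_j^2}+\|\bar{\bm x}-\bm z_j\|^2.
\]
For \(j=0\), the right-hand side is at most \(D_g^2\), since \(t_0=1\). For \(j\ge1\), it is at most \(E_{j-1}\), since \(L_j\ge L_{j-1}\) and \((1-t_j)/t_j^2\le1/t_{j-1}^2\). Hence \(e_{j+1}\le L_jt_j^2D_g^2/2\) for all \(j\), and the returned point has error at most \(\delta\).

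\emph{Operation complexity.}
By the descent lemma, every trial value that is at least \(L\) is accepted. Therefore \(L_j\le2L\), and there are at most \(\log_2(2L)\) doublings in total. The stopping rule holds once \(j+2\ge2D_g\sqrt{L/\delta}\). Each trial takes a bounded number of basic operations, so the total is \(\cO(1+\log L+D_g\sqrt{L/\delta})\). This is \(\cO((1+D_g)\sqrt{L/\delta})\) because \(\delta\le1\le L\).
\end{proof}

\end{document}
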